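\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\abar}{\overline{\alpha}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{ThmPlain}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{remark}
\newtheorem{Not}[Thm]{Notation}

\begin{document}

\title{Bounded control and Novikov--Shubin invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper addresses Gromov's question whether the Novikov--Shubin invariants of a group are preserved by quasi-isometries. For nonamenable finitely presented groups with vanishing first $\ell^2$-Betti number, we show that the second invariant is preserved whenever it is less than $2$. The same holds in the top degree of a finite classifying space when the top $\ell^2$-Betti number vanishes. In any degree, positivity is preserved when an adjacent unreduced $\ell^2$-(co)homology group is zero. The results apply in all degrees to $\ell^2$-acyclic groups of dimension three and to aspherical $4$-manifolds with vanishing first $\ell^2$-Betti number. The general question remains open.
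\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The $\ell^2$-Betti numbers of a group measure the kernels of its Laplace operators. The invariants of Novikov and Shubin \cite{sNmS:87} measure the spectrum immediately above those kernels. Both are homotopy invariants \cite{mGmS:91}, and it is natural to ask how much of either is determined by the large scale geometry of the group. For Betti numbers the answer is known: their vanishing is a quasi-isometry invariant \cite{mG:93,pP:95} and their values are not. The corresponding question for Novikov--Shubin invariants goes back to Gromov \cite[8.A$_6$]{mG:93}, and is recorded by L\"uck in \cite[Remark 12.17]{wL:03}. This paper gives a partial positive answer for nonamenable groups.

Let $X$ be the universal cover of a $K(\Gamma,1)$ with finite $p$-skeleton, and let $\partial_p$ be the boundary operator on its square summable $p$-chains. The \textit{spectral density} $F_p^{\Gamma}(\lambda)$ is the von Neumann trace of the spectral projection of $|\partial_p|$ for the interval $(0,\lambda]$. The $p$-th \textit{Novikov--Shubin invariant} is
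\[
\alpha_p(\Gamma)=\liminf_{\lambda\to 0}\frac{\log F_p^{\Gamma}(\lambda)}{\log\lambda},
\]
with the value $\infty^+$ if $F_p^{\Gamma}$ vanishes near $0$. In this normalization $\alpha_1(\Z^n)=n$, and $\alpha_2=1$ for closed hyperbolic $3$-manifolds \cite{jLwL:95}. We write
\[
\abar_p(\Gamma)=\min\{\alpha_p(\Gamma),2\}.
\]

The invariant $\alpha_1$ is determined by growth and amenability, by work of Varopoulos, see \cite[Theorem 2.55]{wL:02}. It is therefore a quasi-isometry invariant. So is the condition $\alpha_p=\infty^+$, which says that $\partial_p$ has closed range. The closest earlier result in higher degrees is due to Sauer \cite{rS:06}, who proved that quasi-isometric amenable groups of type $FP_\infty$ have the same Novikov--Shubin invariants. His proof uses a coupling of the two groups with an invariant measure, which is not available without amenability. Guido and Isola \cite{dGtI:98} define quasi-isometry invariant numbers for open manifolds, and identify them with the classical ones for amenable coverings. We know of no published result on the invariance of finite values of $\alpha_p$, $p\ge 2$, under arbitrary quasi-isometries of nonamenable groups.

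Our main result concerns the lowest degree in which the question is open. It has no hypothesis on the dimension of the groups or on their higher Betti numbers.

\begin{ThmPlain}[Degree two, Theorem \ref{T:Two}]
Let $\Gamma$ and $\Lambda$ be quasi-isometric finitely presented groups. If $\Gamma$ is nonamenable and $b_1^{(2)}(\Gamma)=0$, then $\abar_2(\Gamma)=\abar_2(\Lambda)$.
\end{ThmPlain}

The method is as follows. A quasi-isometry makes the chain complexes of both groups into complexes of geometric modules over one metric space, in the sense of Pedersen--Weibel \cite{ePcW:89}. These complexes are homotopy equivalent through boundedly controlled maps. Such maps are not equivariant and need not respect the traces. They are, however, bounded on $\ell^\infty$ as well as on $\ell^2$. This is useful because an invariant subspace has small von Neumann dimension exactly when its unit vectors have small supremum norm.

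The obstacle is the kernel. A controlled map carries a cochain of low energy to a cochain of low energy, but the image has to be projected away from the cocycles before it can be compared with a spectral subspace. This Hodge projection is not controlled. We measure the damage by the $\ell^1$-norm $\kappa(\varepsilon)$ needed to approximate a column of the projection to within $\varepsilon$ in $\ell^2$. Theorem \ref{T:Comp} compares the two spectral densities in terms of $\kappa$, for all groups and in all degrees. In degree two the projection is expressed through the Green operator of a random walk. The transition operator of the walk does not increase $\ell^1$-norms, so $\kappa$ grows only logarithmically, and no exponent is lost.

At the other end of the complex there may be no kernel at all.

\begin{ThmPlain}[Top degree, Theorem \ref{T:Top}]
Let $\Gamma$ and $\Lambda$ be quasi-isometric groups with finite classifying spaces of dimension at most $n$. If $b_n^{(2)}(\Gamma)=0$, then $\abar_n(\Gamma)=\abar_n(\Lambda)$, and $\partial_n$ is of determinant class for $\Gamma$ if and only if it is for $\Lambda$.
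\end{ThmPlain}

In other degrees a spectral gap gives a polynomial bound on $\kappa$. This is enough to preserve positivity, the property predicted by Lott and L\"uck \cite{jLwL:95} and known to fail for some matrices over group rings \cite{lG:15}. The $\ell^2$-homology and cohomology groups in this paper are \textit{unreduced}: images are not replaced by their closures.

\begin{ThmPlain}[Positivity, Theorem \ref{T:Pos}]
Let $\Gamma$ and $\Lambda$ be quasi-isometric groups of type $F_{p+1}$, where $p\ge 2$. Suppose $H^{p-1}_{(2)}(\Gamma)=0$ or $H_p^{(2)}(\Gamma)=0$. Then $\alpha_p(\Gamma)>0$ if and only if $\alpha_p(\Lambda)>0$.
\end{ThmPlain}

In low dimensions the first two theorems account for every degree. Corollary \ref{C:Low} states this for $\ell^2$-acyclic groups of dimension at most three and for closed aspherical $4$-manifolds with $b_1^{(2)}=0$.

These results do not settle Gromov's question in full. We do not compare values greater than $2$, and we need the vanishing hypotheses stated above. Remark \ref{R:Limits} explains where the restrictions enter.

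Several ingredients are familiar. Controlled chain equivalences induced by quasi-isometries are used by Gersten \cite{sG:93} and Pansu \cite{pP:95}. Reading spectral density as an $\ell^2\to\ell^\infty$ bound is the starting point of Rumin's Sobolev inequalities \cite{mR:10}, to which Lemma \ref{L:Sup} is closely related. Estimates for Hodge projections in $L^q$ on manifolds with a spectral gap were studied by Lohou\'e \cite{nL:06}. We prove the versions that we need.

\section{Controlled complexes}

Throughout this section $M$ is a metric space in which, for each radius, the balls have uniformly bounded finite cardinality. The example to keep in mind is a finitely generated group with a left invariant word metric.

\begin{Def}
A \textit{set over} $M$ is a set $I$ with a position map $\pi\colon I\to M$ whose fibers have uniformly bounded finite cardinality. Given two such sets $I$ and $J$, a real matrix $t=(t_{yx})_{y\in J,\,x\in I}$ is \textit{controlled} if its entries are uniformly bounded and there is a number $D$ such that
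\[
t_{yx}=0\quad\text{whenever}\quad \dist(\pi(x),\pi(y))>D.
\]
We write $t\colon I\to J$, and $t^*$ for the transpose.
\end{Def}

\begin{Lem}\label{L:Schur}
Sums, products and transposes of controlled matrices are controlled. A controlled matrix $t\colon I\to J$ defines bounded operators $\ell^q(I)\to\ell^q(J)$ for $q=1$, $2$, $\infty$.
\end{Lem}

\begin{proof}
The number of nonzero entries in a row or a column is uniformly bounded. This gives the first assertion and the bounds for $q=1$ and $q=\infty$. The bound for $q=2$ is the Schur test.
\end{proof}

\begin{Def}
A \textit{complex of length} $p$ over $M$ is a chain complex
\[
C_p\xrightarrow{\ \partial_p\ }\dots\xrightarrow{\ \partial_1\ }C_0\xrightarrow{\ \partial_0\ }C_{-1}=\Z
\]
such that $C_k$, for $k\ge 0$, is the free abelian group on a set $I_k$ over $M$, the matrices $\partial_1,\dots,\partial_p$ are controlled, and $\partial_0(x)=1$ for all $x\in I_0$.

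A chain is $N$-\textit{bounded at} $m\in M$ if its $\ell^1$-norm is at most $N$ and its support is positioned in the ball of radius $N$ about $m$. In degree $-1$ only the condition on the norm is imposed. The complex is \textit{uniformly acyclic} if for each $N$ there is $N'$ with the following property: for all $m\in M$ and $-1\le k\le p-1$, every $k$-cycle which is $N$-bounded at $m$ is the boundary of a chain which is $N'$-bounded at $m$.
\end{Def}

\begin{Prop}\label{P:Equiv}
Let $C$ and $C'$ be uniformly acyclic complexes of length $p$ over $M$. There are chain maps $\phi\colon C\to C'$ and $\psi\colon C'\to C$, controlled in degrees $0,\dots,p$, and controlled maps $h_k\colon C'_k\to C'_{k+1}$ such that
\begin{equation}\label{E:Htpy}
1-\phi_k\psi_k=\partial'_{k+1}h_k+h_{k-1}\partial'_k
\end{equation}
for $0\le k\le p-1$, where $h_{-1}=0$.
\end{Prop}

\begin{proof}
An integer matrix is controlled if and only if, for some $N$, the column of each $x$ is $N$-bounded at $\pi(x)$. Let $\phi_{-1}$ be the identity, and suppose $\phi$ has been defined below degree $k\le p$. For $x\in I_k$, the chain $\phi_{k-1}\partial x$ is a cycle which is $N$-bounded at $\pi(x)$, with $N$ independent of $x$. Let $\phi_k x$ be a filling which is $N'$-bounded at $\pi(x)$. The map $\psi$ is constructed in the same way.

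Suppose \eqref{E:Htpy} holds below degree $k\le p-1$. Then for $x\in I'_k$ the chain
\[
x-\phi_k\psi_kx-h_{k-1}\partial' x
\]
is a cycle, again bounded at $\pi(x)$ independently of $x$. Let $h_kx$ be a uniformly bounded filling.
\end{proof}

Let $X$ be the universal cover of a $K(\Gamma,1)$ with finite $p$-skeleton. Choose one oriented cell $\sigma$ in each orbit. Given a quasi-isometry $\rho\colon\Gamma\to M$, assign to the cell $\gamma\sigma$ the position $\rho(\gamma)$.

\begin{Lem}\label{L:Group}
With these positions, the augmented cellular chain complex of the $p$-skeleton of $X$ is a uniformly acyclic complex over $M$.
\end{Lem}

\begin{proof}
There are finitely many orbits of cells and $\rho$ is a quasi-isometry, so the cells form sets over $M$ and the differentials are controlled. Given $m\in M$, choose $\gamma$ with $\rho(\gamma)$ at uniformly bounded distance from $m$. If an integral cycle $z$ is $N$-bounded at $m$, then $\gamma^{-1}z$ belongs to a finite set of cycles which depends only on $N$. Fix a filling of each member of this set, and translate the appropriate one by $\gamma$.
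\end{proof}

We now isolate the part of a chain equivalence which concerns a single differential.

\begin{Def}\label{D:Dom}
Let $a\colon I\to J$ and $a'\colon I'\to J'$ be controlled matrices over $M$. We say $a'$ is \textit{dominated} by $a$ if there are controlled matrices
\[
u\colon I'\to I,\quad v\colon J'\to J,\quad r\colon I\to I',\quad s\colon J\to J',\quad h\colon J'\to I'
\]
such that
\[
au=va',\qquad a'r=sa,\qquad a'(1-ru-ha')=0.
\]
\end{Def}

\begin{Not}\label{N:XY}
Suppose $\Gamma$ and $\Lambda$ are quasi-isometric groups of type $F_p$. Let $X$ and $Y$ be the universal covers of classifying spaces with finite $p$-skeleta. We regard both chain complexes as complexes over $M=\Lambda$, using Lemma \ref{L:Group} for the quasi-isometry and for the identity map. The differentials are written $\partial$ for $X$ and $\partial'$ for $Y$. On square summable chains,
\[
H^{p-1}_{(2)}(\Gamma)=\ker\partial_p^*/\im\partial_{p-1}^*,\qquad H_p^{(2)}(\Gamma)=\ker\partial_p/\im\partial_{p+1}.
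\]
Here $p\ge2$ for the first group, and the second is used only when the $(p+1)$-skeleta are finite.
\end{Not}

\begin{Cor}\label{C:Dom}
In this situation
\begin{enumerate}
\item $\partial'_p$ is dominated by $\partial_p$, and $(\partial'_p)^*$ is dominated by $\partial_p^*$,
\item if $H^{p-1}_{(2)}(\Gamma)=0$ then $H^{p-1}_{(2)}(\Lambda)=0$,
\item if $H_p^{(2)}(\Gamma)=0$ then $H_p^{(2)}(\Lambda)=0$.
\end{enumerate}
\end{Cor}

\begin{proof}
(1) Apply Proposition \ref{P:Equiv}. For $\partial'_p$, take
\[
(u,v,r,s,h)=(\psi_p,\psi_{p-1},\phi_p,\phi_{p-1},h_{p-1}).
\]
The first two identities hold because $\phi$ and $\psi$ are chain maps. The third is
\[
\partial'_p(1-\phi_p\psi_p-h_{p-1}\partial'_p)=(1-\phi_{p-1}\psi_{p-1}-\partial'_ph_{p-1})\partial'_p=h_{p-2}\partial'_{p-1}\partial'_p=0.
\]
For the transpose, take $(u,v,r,s,h)=(\phi_{p-1}^*,\phi_p^*,\psi_{p-1}^*,\psi_p^*,h_{p-1}^*)$. Transposing \eqref{E:Htpy} gives
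\[
1-ru-h(\partial'_p)^*=(\partial'_{p-1})^*h_{p-2}^*,
\]
which is annihilated by $(\partial'_p)^*$.

(2) If $f$ is a square summable $(p-1)$-cocycle on $Y$, then $\phi^*f=\partial^*w$ for some square summable $w$. Hence $f=(\partial')^*(\psi^*w+h^*f)$.

(3) Use complexes of length $p+1$. If $f$ is a square summable $p$-cycle on $Y$, then $\psi f=\partial w$ for some square summable $w$, and $f=\partial'(\phi w+hf)$.
\end{proof}

\section{Spectral density of dominated operators}

Call a controlled matrix $a\colon I\to J$ \textit{periodic} if some group acts freely on $I$ and $J$, with finitely many orbits, and $a$ is equivariant. The action is part of the data. When two periodic matrices are compared, no relation between their groups is assumed.

\begin{Def}
Let $a\colon I\to J$ be periodic, and let $I_0\subset I$ be a set of orbit representatives. For $x\in I$, let $\mu_x$ be the restriction to $(0,\infty)$ of the spectral measure of $|a|=(a^*a)^{1/2}$ at the basis vector $\delta_x$. It depends only on the orbit of $x$. The \textit{spectral density} of $a$ and its \textit{smoothing} are
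\[
F_a(\lambda)=\sum_{x\in I_0}\mu_x\big((0,\lambda]\big),\qquad
\Phi_a(\lambda)=\int_{(0,\infty)}\frac{\lambda^2}{\lambda^2+t^2}\,dF_a(t).
\]
Let $\alpha(a)=\liminf_{\lambda\to0}\log F_a(\lambda)/\log\lambda$, or $\infty^+$ if $F_a$ vanishes near $0$.
\end{Def}

The polar decomposition and the trace property give $F_a=F_{a^*}$. So $F_p^\Gamma$ is the spectral density of both $\partial_p$ and $\partial_p^*$. The number $\alpha_p(\Gamma)=\alpha(\partial_p)$ does not depend on the classifying space \cite[Theorem 2.55]{wL:02}. Notice that $\Phi_a(\lambda)\to0$ as $\lambda\to 0$, by dominated convergence.

\begin{Lem}\label{L:Smooth}
If $0<\beta<\min\{\alpha(a),2\}$, then $\Phi_a(\lambda)\le C\lambda^\beta$ for some $C$ and all $\lambda>0$.
\end{Lem}

\begin{proof}
Since $F_a$ is bounded, $F_a(t)\le C_0t^\beta$ for all $t>0$. Integration by parts gives
\[
\Phi_a(\lambda)=\int_0^\infty\frac{2t\lambda^2F_a(t)}{(\lambda^2+t^2)^2}\,dt\le C_0\lambda^\beta\int_0^\infty\frac{2\tau^{1+\beta}}{(1+\tau^2)^2}\,d\tau.
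\]
The last integral converges because $\beta<2$.
\end{proof}

Let $\Pi_a$ denote the orthogonal projection of $\ell^2(I)$ onto $(\ker a)^\perp$.

\begin{Lem}\label{L:Sup}
For every $g\in(\ker a)^\perp$ and every $\lambda>0$,
\[
\|g\|_\infty^2\le\Phi_a(\lambda)\big(\|g\|_2^2+\lambda^{-2}\|ag\|_2^2\big).
\]
\end{Lem}

\begin{proof}
Put $B=1+\lambda^{-2}a^*a$. For $x\in I$,
\[
g(x)=\langle g,\Pi_a\delta_x\rangle=\langle B^{1/2}g,B^{-1/2}\Pi_a\delta_x\rangle.
\]
We have $\|B^{1/2}g\|_2^2=\|g\|_2^2+\lambda^{-2}\|ag\|_2^2$ and
\[
\|B^{-1/2}\Pi_a\delta_x\|_2^2=\int\frac{\lambda^2}{\lambda^2+t^2}\,d\mu_x(t)\le\Phi_a(\lambda).
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{Def}
The \textit{tail function} of a periodic matrix $a$ is
\[
\kappa_a(\varepsilon)=\max_{x\in I}\ \inf\big\{\|\zeta\|_1 : \zeta\in\ell^1(I),\ \|\Pi_a\delta_x-\zeta\|_2\le\varepsilon\big\},\qquad\varepsilon>0.
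\]
It is finite because $\ell^1(I)$ is dense in $\ell^2(I)$ and the infimum depends only on the orbit of $x$.
\end{Def}

\begin{Thm}[Comparison]\label{T:Comp}
Let $a$ and $a'$ be periodic matrices over $M$, and suppose $a'$ is dominated by $a$. There is a constant $C$ such that
\[
F_{a'}(\lambda)\le C\big(\kappa_{a'}(\varepsilon)^2\,\Phi_a(\lambda)+\varepsilon^2+\lambda^2\big)
\]
for all $\lambda>0$ and $\varepsilon>0$.
\end{Thm}

\begin{proof}
Choose $u$, $v$, $r$, $s$, $h$ as in Definition \ref{D:Dom}. The constants $C_i$ below depend only on their norms in Lemma \ref{L:Schur}. Let $E$ be the spectral projection of $|a'|$ for $(0,\lambda]$. For $y\in I'$, the contribution of the orbit of $y$ to $F_{a'}(\lambda)$ is
\begin{equation}\label{E:Diag}
\|E\delta_y\|_2^2=\sup\big\{|f(y)|^2: f\in\im E,\ \|f\|_2\le1\big\}.
\end{equation}

Fix such an $f$. Then $\Pi_{a'}f=f$ and $\|a'f\|_2\le\lambda$. Put
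\[
g=\Pi_auf,\qquad w=rg.
\]
Since $ag=auf=va'f$, we have $\|g\|_2\le C_1$ and $\|ag\|_2\le C_1\lambda$. Lemma \ref{L:Sup} bounds the supremum norm of $g$, and $r$ is bounded on both $\ell^\infty$ and $\ell^2$. Therefore
\begin{equation}\label{E:W}
\|w\|_\infty\le C_2\,\Phi_a(\lambda)^{1/2},\qquad\|w\|_2\le C_2.
\end{equation}

The vector $uf-g$ lies in $\ker a$, so $a'r=sa$ shows that $ruf-w$ lies in $\ker a'$. The vector $f-ruf-ha'f$ also lies in $\ker a'$. Applying $\Pi_{a'}$ to their sum, we obtain
\[
f=\Pi_{a'}w+\Pi_{a'}ha'f.
\]
The last term has $\ell^2$-norm at most $C_3\lambda$. For any $\zeta\in\ell^1(I')$ with $\|\Pi_{a'}\delta_y-\zeta\|_2\le\varepsilon$, it follows that
\[
|f(y)|\le|\langle w,\Pi_{a'}\delta_y\rangle|+C_3\lambda\le\|w\|_\infty\|\zeta\|_1+\varepsilon\|w\|_2+C_3\lambda.
\]
Take the infimum over $\zeta$ and use \eqref{E:W}. This gives
\[
|f(y)|\le C_2\,\kappa_{a'}(\varepsilon)\,\Phi_a(\lambda)^{1/2}+C_2\varepsilon+C_3\lambda.
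\]
The theorem follows from \eqref{E:Diag} by summing over the finitely many orbits in $I'$.
\end{proof}

\section{Tails of Hodge projections}

If $a$ is injective on $\ell^2$ then $\Pi_a=1$, and $\kappa_a\le1$. We next bound the tail function when the kernel is the image of another differential.

\begin{Prop}\label{P:Gap}
Let $a\colon I\to J$ be periodic. Suppose $c\colon K\to I$ is controlled and $\ker a=\im c$ in $\ell^2(I)$. Then there are $C$ and $\theta>0$ such that
\[
\kappa_a(\varepsilon)\le C\varepsilon^{-\theta}\qquad\text{for }0<\varepsilon\le1.
\]
\end{Prop}

\begin{proof}
The image of $c$ is closed. So the spectrum of $cc^*$ is contained in $\{0\}\cup[b_0,\|c\|^2]$ for some $b_0>0$, and $\Pi_a$ is the projection onto $\ker cc^*$. Choose $b>\max\{b_0,\|c\|^2\}$ and put
\[
Q=1-b^{-1}cc^*,\qquad\eta=1-b_0/b\in(0,1).
\]
By the spectral theorem, $\|Q^n-\Pi_a\|_{2\to2}\le\eta^n$ for all $n\ge0$. Hence
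\begin{equation}\label{E:Tail}
\kappa_a(\varepsilon)\le\|Q^n\|_{1\to1},\qquad n=\left\lceil\frac{\log(1/\varepsilon)}{\log(1/\eta)}\right\rceil.
\end{equation}
Since $Q$ is controlled, $\|Q\|_{1\to1}\le A$ for some $A>1$. So $\kappa_a(\varepsilon)\le A\varepsilon^{-\theta}$ with $\theta=\log A/\log(1/\eta)$.
\end{proof}

In the lowest degree the powers of $Q$ grow linearly on $\ell^1$ rather than exponentially.

\begin{Prop}\label{P:Green}
In Proposition \ref{P:Gap}, suppose $K$ and $I$ are the sets of vertices and edges of a graph of bounded valence, and $c$ is its coboundary operator. Then there is $C$ such that
\[
\kappa_a(\varepsilon)\le C\log(2/\varepsilon)\qquad\text{for }0<\varepsilon\le1.
\]
\end{Prop}

\begin{proof}
In the preceding proof, take $b$ to be also greater than the maximal valence. The matrix $c^*c$ is the Laplacian of the graph. Therefore
\[
P=1-b^{-1}c^*c
\]
has nonnegative entries and all its column sums are equal to $1$. In particular, $\|P^k\|_{1\to1}=1$ for all $k$. Since $Qc=cP$,
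\[
1-Q^n=\sum_{k=0}^{n-1}Q^k(1-Q)=b^{-1}c\,\Big(\sum_{k=0}^{n-1}P^k\Big)\,c^*.
\]
It follows that
\[
\|Q^n\|_{1\to1}\le1+n\,b^{-1}\|c\|_{1\to1}\|c^*\|_{1\to1}.
\]
Substitute this in \eqref{E:Tail}.
\end{proof}

\section{Quasi-isometries and Novikov--Shubin invariants}

We return to Notation \ref{N:XY} and put
\[
\Psi_p(\lambda)=\Phi_{\partial_p}(\lambda)+\lambda^2.
\]
This function is computed from $\Gamma$. It is positive and tends to $0$ with $\lambda$. By Lemma \ref{L:Smooth},
\begin{equation}\label{E:Psi}
\Psi_p(\lambda)=O(\lambda^\beta)\quad\text{as }\lambda\to0,\quad\text{whenever }0<\beta<\abar_p(\Gamma).
\end{equation}
Let $a'$ be either $\partial'_p$ or $(\partial'_p)^*$. By Corollary \ref{C:Dom}, Theorem \ref{T:Comp} applies to $a'$ and the corresponding matrix for $\Gamma$. The choice $\varepsilon=\Psi_p(\lambda)^{\nu/2}$, where $0<\nu\le1$, gives
\begin{equation}\label{E:Main}
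F_p^\Lambda(\lambda)\le C\Big(\kappa_{a'}\big(\Psi_p(\lambda)^{\nu/2}\big)^2\,\Psi_p(\lambda)+\Psi_p(\lambda)^\nu\Big)
\end{equation}
for all sufficiently small $\lambda$.

\begin{Thm}[Degree two]\label{T:Two}
Let $\Gamma$ and $\Lambda$ be quasi-isometric finitely presented groups. Suppose $\Gamma$ is nonamenable and $b_1^{(2)}(\Gamma)=0$. Then for all sufficiently small $\lambda$
\[
F_2^\Lambda(\lambda)\le C\,\Psi_2(\lambda)\log^2\frac{2}{\Psi_2(\lambda)},
\]
and $\abar_2(\Gamma)=\abar_2(\Lambda)$.
\end{Thm}

\begin{proof}
By Kesten's theorem \cite{hK:59}, nonamenability implies that the coboundary $\partial_1^*$ is bounded below on $\ell^2$, so its image is closed. The vanishing of $b_1^{(2)}(\Gamma)$ says that this image is dense in $\ker\partial_2^*$. Thus $H^1_{(2)}(\Gamma)=0$, and $H^1_{(2)}(\Lambda)=0$ by Corollary \ref{C:Dom}.

Proposition \ref{P:Green} now applies to $a'=(\partial'_2)^*$ and the $1$-skeleton of $Y$. The required inequality is \eqref{E:Main} with $\nu=1$. Combined with \eqref{E:Psi}, it gives $F_2^\Lambda(\lambda)=O(\lambda^\beta)$ for every $0<\beta<\abar_2(\Gamma)$. So $\abar_2(\Lambda)\ge\abar_2(\Gamma)$.

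The argument used no property of $\Gamma$ other than $H^1_{(2)}(\Gamma)=0$, which $\Lambda$ shares. Exchanging the two groups gives the opposite inequality.
\end{proof}

\begin{Ex}
Let $G$ be any finitely presented group with $b_1^{(2)}(G)>0$, and let $\Gamma=G\times\Z$. Then $\Gamma$ is nonamenable and $b_1^{(2)}(\Gamma)=0$. Use the product cell structure and the Fourier transform along $\Z$. At the frequency $z\ne1$ in the unit circle, the nonzero part of $\partial_2\partial_2^*$ is unitarily equivalent to $\Delta_1+|1-z|^2$, where $\Delta_1$ is the Laplacian of $G$ in degree one. The kernel of $\Delta_1$ has positive von Neumann dimension, so $F_2^\Gamma(\lambda)$ lies between two positive multiples of $\lambda$ for small $\lambda$. By Theorem \ref{T:Two}, every finitely generated group quasi-isometric to $G\times\Z$ has $\alpha_2=1$. Here we use that finite presentability is a quasi-isometry invariant.
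\end{Ex}

Recall that $\partial_n$ is of \textit{determinant class} if
\[
\int_{(0,1]}\log(1/t)\,dF_n^\Gamma(t)=\int_0^1F_n^\Gamma(\lambda)\,\frac{d\lambda}{\lambda}<\infty.
\]

\begin{Thm}[Top degree]\label{T:Top}
Let $\Gamma$ and $\Lambda$ be quasi-isometric groups with finite classifying spaces of dimension at most $n$. Suppose $b_n^{(2)}(\Gamma)=0$. Then $F_n^\Lambda\le C\Psi_n$ near $0$, and $\abar_n(\Gamma)=\abar_n(\Lambda)$. Moreover, $\partial_n$ is of determinant class if and only if $\partial'_n$ is.
\end{Thm}

\begin{proof}
There are no cells of dimension $n+1$, so the hypothesis says $H_n^{(2)}(\Gamma)=0$. By Corollary \ref{C:Dom}, $a'=\partial'_n$ is injective on $\ell^2$. In particular, the hypothesis is symmetric in the two groups. Since $\kappa_{a'}\le1$, inequality \eqref{E:Main} with $\nu=1$ gives $F_n^\Lambda\le C\Psi_n$ near $0$. The equality of the truncated invariants follows from \eqref{E:Psi} and symmetry. Finally,
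\[
\int_0^1\Psi_n(\lambda)\,\frac{d\lambda}{\lambda}=\frac12+\frac12\int_{(0,\infty)}\log(1+t^{-2})\,dF_n^\Gamma(t),
\]
which is finite when $\partial_n$ is of determinant class. Then $\partial'_n$ is of determinant class as well. The converse holds by symmetry.
\end{proof}

\begin{Thm}[Positivity]\label{T:Pos}
Let $\Gamma$ and $\Lambda$ be quasi-isometric groups of type $F_{p+1}$, where $p\ge2$. Suppose $H^{p-1}_{(2)}(\Gamma)=0$ or $H_p^{(2)}(\Gamma)=0$. There is a number $\nu>0$, depending only on the chain complex of $Y$ and on $p$, such that
\[
\alpha_p(\Lambda)\ge\nu\,\abar_p(\Gamma).
\]
In particular, $\alpha_p(\Gamma)>0$ if and only if $\alpha_p(\Lambda)>0$.
\end{Thm}

\begin{proof}
By Corollary \ref{C:Dom}, the same vanishing holds for $\Lambda$. In the first case take $a'=(\partial'_p)^*$ and $c=(\partial'_{p-1})^*$. In the second take $a'=\partial'_p$ and $c=\partial'_{p+1}$. Proposition \ref{P:Gap} gives $\kappa_{a'}(\varepsilon)\le C\varepsilon^{-\theta}$. With $\nu=1/(1+\theta)$ we have $1-\nu\theta=\nu$, so \eqref{E:Main} becomes
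\[
F_p^\Lambda(\lambda)\le C'\,\Psi_p(\lambda)^\nu.
\]
Now use \eqref{E:Psi}. The last assertion follows by exchanging the groups.
\end{proof}

For the next statement we use three known results. The first is the quasi-isometry invariance of $\alpha_1$. The second is Poincar\'e duality, which gives $\alpha_p=\alpha_{n+1-p}$ for the universal cover of a closed smooth $n$-manifold. For both, see \cite[Theorem 2.55]{wL:02}. The third is Sauer's theorem \cite{rS:06} that quasi-isometric amenable groups of type $FP_\infty$ have equal $\alpha_p$ for all $p$.

\begin{Cor}\label{C:Low}
Let $\Gamma$ and $\Lambda$ be quasi-isometric. Then $\abar_p(\Gamma)=\abar_p(\Lambda)$ for all $p\ge1$ in each of the following cases.
\begin{enumerate}
\item Both groups have finite classifying spaces of dimension at most $3$, and $b_1^{(2)}(\Gamma)=b_3^{(2)}(\Gamma)=0$.
\item Both are fundamental groups of closed smooth aspherical $4$-manifolds, and $b_1^{(2)}(\Gamma)=0$.
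\end{enumerate}
\end{Cor}

\begin{proof}
Amenability is a quasi-isometry invariant, so by Sauer's theorem we may assume $\Gamma$ is nonamenable. Degree one is known, and degree two is Theorem \ref{T:Two}. In case (1), degree three is Theorem \ref{T:Top}. In case (2), duality gives $\alpha_3=\alpha_2$ and $\alpha_4=\alpha_1$. Above the dimension all invariants are $\infty^+$.
\end{proof}

The Singer conjecture predicts that the vanishing hypothesis in case (2) always holds.

\begin{Rem}\label{R:Limits}
The restrictions in these theorems have two sources. The truncation at $2$ comes from the terms of order $\lambda^2$ in Theorem \ref{T:Comp}, including those contained in $\Phi_a$. That inequality cannot give decay faster than $\lambda^2$.

The vanishing hypotheses serve only to bound the tail function. The proof of Theorem \ref{T:Two} gives $\abar_p(\Gamma)=\abar_p(\Lambda)$ in any degree in which, for each of the two groups, the tail function of $\partial_p$ or of $\partial_p^*$ grows more slowly than every power of $1/\varepsilon$. We have no such bound in general. We do not know whether either restriction is necessary.
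\end{Rem}

\begin{thebibliography}{99}

\bibitem{sG:93}
S.M.~Gersten, \textit{Quasi-isometry invariance of cohomological dimension}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{316} (1993), 411--416.

\bibitem{lG:15}
\L.~Grabowski, \textit{Group ring elements with large spectral density}, Math. Ann. \textbf{363} (2015), 637--656.

\bibitem{mG:93}
M.~Gromov, \textit{Asymptotic invariants of infinite groups}, in \textit{Geometric group theory}, Vol.~2, London Math. Soc. Lecture Note Ser. \textbf{182}, Cambridge U. Press (1993).

\bibitem{mGmS:91}
M.~Gromov and M.A.~Shubin, \textit{Von Neumann spectra near zero}, Geom. Funct. Anal. \textbf{1} (1991), 375--404.

\bibitem{dGtI:98}
D.~Guido and T.~Isola, \textit{Novikov--Shubin invariants and asymptotic dimensions for open manifolds}, arXiv:math/9809040.

\bibitem{hK:59}
H.~Kesten, \textit{Full Banach mean values on countable groups}, Math. Scand. \textbf{7} (1959), 146--156.

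\bibitem{nL:06}
N.~Lohou\'e, \textit{Estimation des projecteurs de De Rham Hodge de certaines vari\'et\'es riemanniennes non compactes}, Math. Nachr. \textbf{279} (2006), 272--298.

\bibitem{jLwL:95}
J.~Lott and W.~L\"uck, \textit{$L^2$-topological invariants of $3$-manifolds}, Invent. Math. \textbf{120} (1995), 15--60.

\bibitem{wL:02}
W.~L\"uck, \textit{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer-Verlag (2002).

\bibitem{wL:03}
W.~L\"uck, \textit{$L^2$-invariants from the algebraic point of view}, arXiv:math/0310489.

\bibitem{sNmS:87}
S.P.~Novikov and M.A.~Shubin, \textit{Morse inequalities and von Neumann $\mathrm{II}_1$-factors}, Soviet Math. Dokl. \textbf{34} (1987), 79--82.

\bibitem{pP:95}
P.~Pansu, \textit{Cohomologie $L^p$: invariance sous quasiisom\'etries}, preprint (1995).

\bibitem{ePcW:89}
E.K.~Pedersen and C.~Weibel, \textit{$K$-theory homology of spaces}, in \textit{Algebraic topology}, Lecture Notes in Mathematics \textbf{1370}, Springer-Verlag (1989), 346--361.

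\bibitem{mR:10}
M.~Rumin, \textit{Spectral density and Sobolev inequalities for pure and mixed states}, Geom. Funct. Anal. \textbf{20} (2010), 817--844.

\bibitem{rS:06}
R.~Sauer, \textit{Homological invariants and quasi-isometry}, Geom. Funct. Anal. \textbf{16} (2006), 476--515.

\end{thebibliography}

\end{document}
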